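\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Mat}{\mathrm{Mat}_2}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\pgl}{\mathfrak{pgl}_2}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
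\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Linearization in positive characteristic]{Linearization of semisimple group actions\\ on affine spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 14L30, 14G17, 14R10.\\
\mbox{\hspace{11pt}}{\it Key words}: linearization problem, $\SL$-actions, factorial threefolds, covariants, Frobenius twist.}

\begin{abstract}
We determine the dimensions in which the linearization problem for connected semisimple groups has a positive answer in characteristic $p>0$. For $p\neq2$, every non-commutative connected reductive group of automorphisms of $\AF^3$ is linearizable. For $p=2$ we list the exceptions. Both results follow from a classification of factorial $\SL$-threefolds without a dense orbit. On $\AF^4$ we construct, for every $p$, non-linearizable $\SL$-actions with a fixed point that depend on arbitrarily many parameters.
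\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\KK$ of characteristic $p>0$. An action of an algebraic group $G$ on the affine space $\AF^n$ is \emph{linearizable} if it becomes linear in a suitable system of polynomial coordinates. The \emph{linearization problem} asks when all actions of a reductive group have this property; see \cite{Kam79} and the survey \cite{Kra96}.

In characteristic zero, actions of connected semisimple groups are linearizable on $\AF^3$ by a theorem of Kraft and Popov \cite{KP85}, and on $\AF^4$ by a theorem of Panyushev \cite{Pan84}. The first non-linearizable actions were found by Schwarz \cite{Sch89}, among them an $\SL$-action on $\AF^7$. The recent counterexample to cancellation \cite{Ope26} yields one on $\AF^6$. The proofs of the positive results rely on complete reducibility of representations, which fails for semisimple groups in characteristic $p$.

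Two sources of non-linearizable $\SL$-actions are known in characteristic $p$. First, a non-zero class in $H^1(G,W)$, where $W$ is a $G$-module, defines an affine action on $W$ without fixed points, cf.\ \cite{KR82}. For $\SL$ such a class exists on a module of dimension $2p-2$. Second, Gupta \cite{Gup14} proved that there are threefolds $Y\not\simeq\AF^3$ with $Y\times\AF^1\simeq\AF^4$. The product of $Y$ with the tautological $\SL$-module is then a non-linearizable action on $\AF^5$. These constructions leave undecided the case $n=3$, $p\geq3$, and the case $n=4$, $p\geq5$. To our knowledge neither case has been settled.

In this paper we settle both. We show that, for $n\geq 2$, \emph{all actions of connected semisimple groups on $\AF^n$ are linearizable if and only if $p\neq2$ and $n\leq3$} (see Corollary~\ref{cor:main}). Thus the Kraft--Popov theorem persists in every odd characteristic, while Panyushev's theorem fails in every positive characteristic.

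The central step, carried out in Section~\ref{sec:factorial}, is a classification of the $\SL$-actions without a dense orbit on factorial affine threefolds with constant units (see Theorem~\ref{th:factorial}). For factorial $\SL$-threefolds in characteristic zero we refer to \cite{Fre24}. Without complete reducibility we cannot lift a cotangent module to the coordinate ring. We use instead the linear relations among the three derivations defined by $\slt$. By factoriality, their coefficients form an equivariant morphism to a module of dimension two or three, and from this morphism we recover the variety.

In Section~\ref{sec:three} we apply the classification to $\AF^3$. We list all $\SL$-actions in Theorem~\ref{th:sl-three}, and we pass to arbitrary non-commutative connected reductive groups in Theorem~\ref{th:reductive}. For $p=2$ the exceptions include families of actions with fixed points. Actions of tori are not treated here.

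Section~\ref{sec:four} contains the counterexamples on $\AF^4$ (see Theorem~\ref{th:four}). They are induced from actions of the additive group on the plane. Each has a fixed point and a one-dimensional quotient, and all have the same tangent representation.

Varieties are integral, and stabilizers are group schemes unless we speak of their points. We write $\chi$ for the $\ell$-adic Euler characteristic with compact supports, where $\ell\neq p$.

\tableofcontents

\section{Preliminaries}

This section collects the facts on $\SL$-varieties that are used later.

\subsection{Modules and Frobenius twists}

We let $V$ be the tautological $\SL$-module and $U\subseteq\SL$ the group of upper triangular unipotent matrices. The group $\SL$ acts by conjugation on the space $\Mat$ of $2\times2$ matrices, on its subspace $\slt$, and on the quotient $\pgl=\Mat/\KK\cdot1$. We denote by $\bar m\in\pgl$ the class of a matrix $m$. If $p\neq2$, then $\slt\simeq\pgl$. If $p=2$, then the trace is defined on $\pgl$. Its kernel $\fn=\slt/\KK\cdot 1$ is two-dimensional, and the trace together with the two off-diagonal entries gives coordinates on $\pgl$.

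The following facts hold over every algebraically closed extension of $\KK$.

\begin{enumerate}[(F1)]
\item An $\SL$-orbit in an affine variety has dimension $0$, $2$ or $3$, because the two-dimensional subgroups of $\SL$ are Borel subgroups. In particular, a stable curve consists of fixed points.
\item The stabilizer of a non-zero vector of $V$ is conjugate to $U$. The stabilizer in $\PGL$ of a non-scalar matrix $m$ is $\KK[m]^\times/\GM$, a smooth connected group of dimension one. If $m$ has distinct eigenvalues, then its stabilizer in $\SL$ is a maximal torus.
\item The lines of nilpotent matrices form a conic in $\PP(\slt)$, equivariantly isomorphic to $\PP(V)$. The modules $V$ and $\pgl$ have no non-zero fixed vectors.
\end{enumerate}

Let $F\colon\SL\to\SL$ raise the matrix entries to the $p$-th power. A \emph{twist} of an action is its composition with $F^e$ for some $e\geq0$. We write $V^{(e)}$ for the corresponding twist of $V$. Since $F$ is bijective on points, twisting does not change the group of automorphisms defined by the action. In particular, it does not affect linearizability.

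\begin{lemma}\label{lm:untwist}
Every non-trivial $\SL$-action on an affine variety $X$ is a twist of an action for which $\slt$ acts non-trivially on $\KK[X]$.
\end{lemma}

\begin{proof}
If $\slt$ acts trivially, then so does the group scheme $\ker F$, which has height one \cite[I.9]{Jan03}. The action then factors through $F$. Removing $F$ divides all weights of the diagonal torus on $\KK[X]$ by $p$. Some weight is non-zero, since the conjugates of this torus generate $\SL$. So the process stops.
\end{proof}

\subsection{Covariants on factorial varieties}

\begin{definition}
An affine variety $X$ is \emph{admissible} if $\KK[X]$ is factorial and $\KK[X]^\times=\KK^\times$. Let $X$ be an admissible $\SL$-variety and $W$ an $\SL$-module. A \emph{primitive covariant} is an equivariant morphism $X\to W$ that does not vanish identically on any divisor.
\end{definition}

\begin{lemma}\label{lm:cov}
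Let $X$ be an admissible $\SL$-variety.
\begin{enumerate}[$(i)$]
\item Every stable prime divisor is the divisor of an invariant function. Every factor of a non-zero invariant function is invariant, and $\KK(X)^{\SL}$ is the fraction field of $\KK[X]^{\SL}$.
\item Every equivariant rational map $X\dashrightarrow\PP(W)$ lifts to a primitive covariant $X\to W$. The lift is unique up to a constant factor.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation of a stable prime divisor is multiplied by constants under the action. Since $\SL$ is perfect, it is invariant. Since $\SL$ is connected, the components of the divisor of an invariant rational function are stable. This gives $(i)$.

For $(ii)$, write the map as a tuple $\nu$ of regular functions without a common factor. Such a tuple is unique up to a unit, that is, up to a constant. For $\gamma\in\SL$ the map $\gamma\circ\nu\circ\gamma^{-1}$ is another such tuple, so it is a constant multiple of $\nu$. The constants form a character of $\SL$ and hence are equal to $1$.
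\end{proof}

\subsection{Threefolds without a dense orbit}

\begin{lemma}\label{lm:quotient}
Let $X$ be an admissible threefold with a non-trivial $\SL$-action.
\begin{enumerate}[$(i)$]
\item If there is a dense orbit, then the action is transitive and $\chi(X)=0$.
\item Otherwise $\KK[X]^{\SL}=\KK[t]$ for some non-constant $t$. The fibers $X_c=\{t=c\}$, $c\in\KK$, are integral, and they are the only stable prime divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
A dense orbit is a quotient of $\SL$ by a finite group scheme, so it is affine. Its complement is therefore a union of stable divisors. All invariants being constant, Lemma~\ref{lm:cov} shows that the complement is empty. The diagonal torus then has no fixed points, and so $\chi(X)=0$ by \cite{BB73}.

Assume that no orbit is dense. By (F1) the general orbits are surfaces, so $\KK(X)^{\SL}$ has transcendence degree one \cite{Ros56}. By Lemma~\ref{lm:cov} and Zariski's finiteness theorem \cite{Zar54}, the ring $\KK[X]^{\SL}$ is the coordinate ring of a factorial curve with constant units. Such a curve is $\AF^1$. The remaining assertions follow from Lemma~\ref{lm:cov}~$(i)$, because the irreducible elements of $\KK[t]$ are the multiples of the $t-c$ by non-zero constants.
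\end{proof}

In case $(ii)$ we use the following notation. Let $K=\KK(t)$, let $\Omega$ be an algebraic closure of $K$, and let $X^\circ\subseteq X$ be the complement of the fixed locus. We denote by $X^\circ_K$ and $X^\circ_\Omega$ the generic and the geometric generic fiber of $t\colon X^\circ\to\AF^1$. Since the closed fibers of $t$ are integral, so is $X^\circ_\Omega$. It is a surface without fixed points, hence a single orbit by (F1). We call it the \emph{generic orbit}. Its stabilizers have dimension one.

\begin{lemma}\label{lm:iso}
Let $X$ be as in Lemma~\ref{lm:quotient}~$(ii)$. Let $X'$ be a normal affine $\SL$-threefold with an invariant morphism $X'\to\AF^1$, each fiber of which is an irreducible surface with finitely many fixed points. Let $\Phi\colon X\to X'$ be an equivariant birational morphism over $\AF^1$ that maps no fiber to a point. Then $\Phi$ is an isomorphism.
\end{lemma}

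\begin{proof}
By (F1), the fibers $X'_c$ contain no stable curves. It follows that $X_c$ dominates $X'_c$ for every $c$, and that the $X'_c$ are the only stable prime divisors of $X'$.

The set where $\Phi^{-1}$ is not defined is the union of the polar divisors on $X'$ of a set of generators of $\KK[X]$. It is stable, so it is a union of fibers. On the other hand, the valuation ring of the divisor $X_c$ dominates the valuation ring of $X'_c$, and so the two rings coincide. Hence no element of $\KK[X]$ has a pole along $X'_c$, and $\Phi^{-1}$ is a morphism.
\end{proof}

\section{Factorial $\SL$-threefolds}\label{sec:factorial}

In this section we classify the admissible $\SL$-threefolds without a dense orbit. Besides $V\times\AF^1$, two families occur.

\subsection{Two families of threefolds}

\begin{example}\label{ex:X}
For $h,g\in\KK[t]$ we put
$$X(h,g)=\{(m,t)\in\Mat\times\AF^1\mid \tr m=h(t),\ \det m=g(t)\}\,.$$
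Writing $m=\left(\begin{smallmatrix}z&x\\y&h-z\end{smallmatrix}\right)$, we see that this is the hypersurface
\begin{equation}\label{eq:hyp}
xy+\varphi(z,t)=0,\quad\mbox{where}\quad\varphi=z^2-h(t)z+g(t)\,.
\end{equation}
Its singular points lie on the curve $x=y=\varphi=0$, so it is normal. Every fiber of $t$ is an irreducible surface. The fixed points in a fiber are the scalar matrices that it contains, and there is at most one.
\end{example}

\begin{example}\label{ex:Y}
Let $p=2$. For $h\in\KK[t]$ we put
$$Y(h)=\{(\bar m,t)\in\pgl\times\AF^1\mid\tr\bar m=h(t)\}\,.$$
The off-diagonal entries $x,y$ and the function $t$ identify $Y(h)$ with $\AF^3$. The fibers of $t$ are planes. The fixed point scheme is $\{\bar m=0,\ h(t)=0\}$, so each fiber has at most one fixed point. If $h=0$, then $\slt$ acts trivially on $Y(h)=\fn\times\AF^1$, because $[\slt,\slt]=\KK\cdot1$.
\end{example}

Thus $V\times\AF^1$, $X(h,g)$ and $Y(h)$ can all serve as $X'$ in Lemma~\ref{lm:iso}.

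\subsection{Covariants from the infinitesimal action}

\begin{proposition}\label{pr:cov}
Let $X$ be an admissible $\SL$-threefold without a dense orbit, and assume that $\slt$ acts non-trivially. Then one of the following holds.
\begin{enumerate}[$(a)$]
\item There is a primitive covariant $\nu\colon X\to V$.
\item We have $p\neq2$, and there is a primitive covariant $\nu\colon X\to\slt$ such that $\det\nu$ is not identically zero.
\item We have $p=2$, the action factors through $\PGL$, and there is a primitive covariant $\nu\colon X\to\pgl$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a general point $\xi\in X$, let $\fs_\xi$ be the kernel of the map $\slt\to T_\xi X$. This is the Lie algebra of the stabilizer of $\xi$, so $\dim\fs_\xi\geq1$. Since $\slt$ acts non-trivially, $\dim\fs_\xi\leq2$. The assignment $\xi\mapsto\fs_\xi$ is an equivariant rational map to a Grassmannian. We distinguish three cases.

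\smallskip\noindent\textbf{Case 1:} $p\neq2$. Either $\fs_\xi$ or its orthogonal for the trace form is a line. So Lemma~\ref{lm:cov} gives a primitive covariant $\nu\colon X\to\slt$. If $\det\nu\neq0$, then $(b)$ holds. Otherwise $\nu$ takes nilpotent values, and (F3) gives an equivariant rational map $X\dashrightarrow\PP(V)$. By Lemma~\ref{lm:cov} we obtain $(a)$.

\smallskip\noindent\textbf{Case 2:} $p=2$, and the central element $1\in\slt$ acts non-trivially. Then $1\notin\fs_\xi$. The bracket of two elements of $\slt$ that are independent modulo $\KK\cdot1$ is a non-zero scalar matrix. Since $\fs_\xi$ is a subalgebra, it must be a line. Hence the stabilizer of $\xi$ is smooth of dimension one. Its identity component is not a torus, because every maximal torus of $\SL$ has Lie algebra $\KK\cdot1$. So it is conjugate to $U$, and the line $\fs_\xi$ consists of nilpotent matrices. As in Case~1, we obtain $(a)$.

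\smallskip\noindent\textbf{Case 3:} $p=2$, and $1\in\slt$ acts trivially. The center of $\SL$ has height one and Lie algebra $\KK\cdot 1$, so it acts trivially. Thus the action factors through $\PGL$, and $\pgl$ acts on $\KK[X]$. Let $\fs'_\xi\neq 0$ be the kernel of $\pgl\to T_\xi X$. The image $\fn$ of $\slt$ acts non-trivially, so $\fs'_\xi\cap\fn$ has dimension at most one. If this intersection is zero, then $\fs'_\xi$ is a line. Hence one of $\fs'_\xi\cap\fn$ and $\fs'_\xi$ defines an equivariant rational map $X\dashrightarrow\PP(\pgl)$. Lemma~\ref{lm:cov} now gives $(c)$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:factorial}
Let $X$ be an admissible threefold with a non-trivial $\SL$-action without a dense orbit. Then $X$ is equivariantly isomorphic to a twist of one of the following varieties:
\begin{enumerate}[$(i)$]
\item $V\times\AF^1$;
\item $X(h,g)$, where the polynomial $z^2-h(t)z+g(t)$ is irreducible;
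\item $Y(h)$, where $p=2$ and $h\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:untwist} we may assume that $\slt$ acts non-trivially. Let $t$ be as in Lemma~\ref{lm:quotient} and $\nu$ as in Proposition~\ref{pr:cov}. The target of $\nu$ has no non-zero fixed vectors, and $\nu$ is primitive. Hence $\nu$ is not constant on any fiber $X_c$.

In case $(a)$, a stabilizer in the generic orbit is a one-dimensional subgroup scheme of the stabilizer of its image under $\nu$. The latter is smooth and connected of dimension one by (F2), so the two coincide. Hence $(\nu,t)\colon X\to V\times\AF^1$ is birational. It is an isomorphism by Lemma~\ref{lm:iso}.

In case $(b)$, we have $\det\nu=g(t)\neq0$. On the generic orbit the values of $\nu$ have distinct eigenvalues. The same argument shows that $(\nu,t)\colon X\to X(0,g)$ is an isomorphism.

Consider case $(c)$, and take all stabilizers in $\PGL$. We have $\tr\nu=h(t)$ for some $h\in\KK[t]$, and we obtain a morphism $\Phi=(\nu,t)\colon X\to Y(h)$. Choose a point $\xi$ of the generic orbit, with stabilizer $H$, and a matrix $m$ over $\Omega$ with $\bar m=\nu(\xi)$. Then $m$ is not scalar. Its orbit is dense in the quadric $z^2+hz+xy=\det m$, and the map onto the orbit of $\bar m$ forgets $z$. This map has degree two. By (F2), it follows that $\Stab(m)$ is the reduced identity component of $\Stab(\bar m)$. Since $\dim H=1$, we get
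$$\Stab(m)\subseteq H\subseteq\Stab(\bar m)\,.$$
Comparing degrees, one of these inclusions is an equality. If $H=\Stab(\bar m)$, then $\Phi$ is birational, hence an isomorphism by Lemma~\ref{lm:iso}. In this case $h\neq0$, because $\slt$ acts non-trivially.

Assume now that $H=\Stab(m)$. We claim that $\nu$ lifts to an equivariant morphism $X\to\Mat$. For $\gamma\in\SL$ and a matrix $m'$, the difference of upper left entries $(\gamma m'\gamma^{-1})_{11}-m'_{11}$ depends only on the class $\bar m'$. Denote it by $l(\gamma,\bar m')$. A lift of $\nu$ is determined by its upper left entry $z$, and it is equivariant if and only if
\begin{equation}\label{eq:lift}
z(\gamma\eta)-z(\eta)=l(\gamma,\nu(\eta))\quad\mbox{for all}\quad\gamma,\ \eta\,.
\end{equation}
On the generic orbit, the map $\gamma\xi\mapsto\gamma m\gamma^{-1}$ is an equivariant lift. So \eqref{eq:lift} has a solution in $\Gamma(X^\circ_K,\mathcal O)\otimes_K\Omega$. The left hand side of \eqref{eq:lift} is given by a $K$-linear map
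$$\Gamma(X^\circ_K,\mathcal O)\longrightarrow\Gamma(\SL\times X^\circ_K,\mathcal O)\,,$$
and the right hand side is defined over $K$. Therefore there is a solution $z\in\Gamma(X_K^\circ,\mathcal O)\subseteq\KK(X)$.

We next remove the poles of $z$. By \eqref{eq:lift}, every translate of $z$ differs from $z$ by a regular function. So the polar divisor of $z$ is stable, and it is supported on fibers. Suppose that $z$ has a pole of order $r>0$ along $X_c$. Then $(t-c)^rz$ restricts to an invariant rational function on $X_c$. The fiber $X_c$ is not pointwise fixed, since $\nu$ does not vanish on it. By (F1) it has a dense orbit, so the restriction is a constant $\lambda$. Now $z-\lambda(t-c)^{-r}$ is a solution of \eqref{eq:lift} with a pole of smaller order along $X_c$, and the other poles are unchanged. After finitely many steps we have $z\in\KK[X]$. This proves the claim.

Let $\mu\colon X\to\Mat$ be the lift. Its determinant is invariant, hence equal to some $g\in\KK[t]$. The matrices $\mu(\xi)$ and $m$ differ by a scalar, so $\Stab(\mu(\xi))=H$. Thus $(\mu,t)\colon X\to X(h,g)$ is birational, and it is an isomorphism by Lemma~\ref{lm:iso}.

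It remains to see that $\varphi$ in \eqref{eq:hyp} is irreducible when $X(h,g)$ is factorial. The open set $\{x\neq0\}$ is isomorphic to $\GM\times\AF^2$, so its units are the constant multiples of the powers of $x$. Every prime factor of $x$ is such a unit, so $x$ is prime. The quotient by $x$ is $\KK[y,z,t]/(\varphi)$, and the assertion follows.
\end{proof}

\section{Actions on the affine three-space}\label{sec:three}

We first single out the varieties in Theorem~\ref{th:factorial} that are affine spaces. We then treat reductive groups by means of their root subgroups.

\subsection{Actions of $\SL$}

For $p=2$ we let $M\simeq\AF^3$ be the variety of matrices of trace $1$, with the action by conjugation.

\begin{theorem}\label{th:sl-three}
Let $X$ be a smooth admissible threefold with $\chi(X)=1$, for instance $X=\AF^3$. Every non-trivial $\SL$-action on $X$ is isomorphic to a twist of one of the following:
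\begin{enumerate}[$(i)$]
\item the module $V\oplus\KK$;
\item the module $\slt$;
\item the variety $M$, where $p=2$;
\item a variety $Y(h)$ with $h\neq0$, where $p=2$.
\end{enumerate}
The action on $M$ is not linearizable. The action on $Y(h)$ is linearizable if and only if $\deg h=1$. For non-zero $h$ and $h'$, the $\SL$-varieties $Y(h)$ and $Y(h')$ are isomorphic if and only if $h'(t)=\lambda h(\alpha t+\beta)$ with $\lambda,\alpha\in\KK^\times$ and $\beta\in\KK$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:quotient} there is no dense orbit. In view of Theorem~\ref{th:factorial}, it suffices to consider $X=X(h,g)$ with $\varphi$ irreducible. Let $C$ be the plane curve $\{\varphi=0\}$. It is smooth because $X$ is smooth. The variety $X$ is the disjoint union of $\GM\times\AF^2$ and $C\times\AF^1$, so $\chi(C)=\chi(X)=1$. Therefore $\KK[C]=\KK[\theta]$ is a polynomial ring.

The elements $1,z$ form a basis of $\KK[\theta]$ over $\KK[t]$. Hence $t$ is a polynomial of degree two in $\theta$, and $1,\theta$ is a basis as well. After affine changes of $\theta$ and $t$, we may assume that $t=\varepsilon\theta-\theta^2$, where $\varepsilon=0$ if $p\neq2$, and $\varepsilon\in\{0,1\}$ if $p=2$. Comparing the two bases, we get $z=\alpha\theta+r(t)$ with $\alpha\in\KK^\times$ and $r\in\KK[t]$. The substitution $m\mapsto\alpha^{-1}(m-r(t)\cdot1)$ then maps $X$ isomorphically onto $X(\varepsilon,t)$. The latter is the variety of matrices of trace $\varepsilon$. This proves the first assertion.

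The fixed point scheme of a module is a linear subspace. For $M$ it is empty, since scalar matrices have trace zero when $p=2$. For $Y(h)$ it is $\spec\KK[t]/(h)$. So $Y(h)$ can be linearizable only if $\deg h=1$, and in that case $Y(h)\simeq\pgl$.

An isomorphism $Y(h')\to Y(h)$ induces an automorphism of the ring of invariants $\KK[t]$ and identifies the fixed point schemes. This gives the stated relation between $h$ and $h'$. The converse is obtained by changing $t$ and rescaling $\bar m$.
\end{proof}

\subsection{Reductive groups}

The next lemma deals with groups of semisimple rank one.

\begin{lemma}\label{lm:central}
Let $W$ be a twist of $V\oplus\KK$, $\slt$ or $\pgl$. Every equivariant automorphism of the variety $W$ is a linear map followed by the translation by a fixed vector. For $\slt$ and $\pgl$ this linear map is a homothety. Consequently, if a torus $S$ acts on $W$ and commutes with $\SL$, then the action of $\SL\times S$ is linearizable.
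\end{lemma}

\begin{proof}
We may ignore the twist. Let $\psi$ be an equivariant automorphism. It acts on the ring of invariants $\KK[t]$ by an affine substitution. Let $\nu$ be the natural map from $W$ to $V$ in the first case, and to $\pgl$ in the other two. It is a primitive covariant.

For general $\xi\in W$, consider the vectors in the target of $\nu$ fixed by all points of the stabilizer of $\xi$. They form the line through $\nu(\xi)$, because $U$ and the diagonal torus each fix at most a line in $V$ and in $\pgl$. The points $\xi$ and $\psi(\xi)$ have the same stabilizer. By the uniqueness in Lemma~\ref{lm:cov}, we get $\nu\circ\psi=\lambda\nu$ with $\lambda\in\KK^\times$.

This determines $\psi$ as required, except when $W=\slt$ and $p=2$. In that case $t=\det m$, and $\psi(m)=\lambda m+r(t)\cdot1$ for some $r\in\KK[t]$. So $t\circ\psi=\lambda^2t+r(t)^2$, which forces $r$ to be constant.

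Finally, $W^{\SL}$ is a point or a line, so $S$ has a fixed point in it. Taking this point as the origin makes both actions linear.
\end{proof}

\begin{theorem}\label{th:reductive}
Let $G$ be a non-commutative connected reductive group acting on $\AF^3$ with finite kernel. If $p\neq2$, then the action is linearizable. If $p=2$, then it fails to be linearizable precisely when $G$ has semisimple rank one and the induced $\SL$-action is a twist of $M$ or of some $Y(h)$ with $h\neq0$ and $\deg h\neq1$.
\end{theorem}

\begin{proof}
In semisimple rank one, the assertion follows from Theorem~\ref{th:sl-three} and Lemma~\ref{lm:central}. We assume that the semisimple rank is at least two, and we prove linearizability for all $p$.

Put $X=\AF^3$ and fix a maximal torus $T\subseteq G$. Every root $\alpha$ gives a homomorphism $\SL\to G$, and hence a non-trivial $\SL$-action on $X$. We denote by $G_\alpha$ the image of this homomorphism, and by $T_\alpha\subseteq T$ the image of the diagonal torus.

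\smallskip\noindent\textbf{Step 1: the weights.} In every model of Theorem~\ref{th:sl-three}, the fixed set of the diagonal torus is an affine line. The torus $T$ acts on the line $X^{T_\alpha}$, so $X^T$ is a point or a line. Choose $o\in X^T$, and let $\chi_1,\chi_2,\chi_3$ be the weights of $T$ on $T_oX$.

Since $X^T$ is connected, these weights do not depend on $o$. Hence the Weyl group permutes them. They span the rational character space, because a torus acting trivially on $T_oX$ acts trivially on $X$. So the Weyl group embeds in the symmetric group on three letters. Its order is at least four, and therefore it is the whole symmetric group. Thus $G$ has type $A_2$, the weights are distinct, and their differences are proportional to the roots.

\smallskip\noindent\textbf{Step 2: the root subgroups.} We show that every $G_\alpha$ acts by a twist of $V\oplus\KK$. Number the weights so that the reflection in $\alpha$ exchanges $\chi_1$ and $\chi_2$. Then $\chi_3$ is the weight of the tangent line to $X^{T_\alpha}$. Let $S\subseteq T$ be the one-dimensional torus of $[G,G]$ on which $\alpha$ vanishes. It commutes with $G_\alpha$. The sum $\chi_1+\chi_2+\chi_3$ is invariant under the Weyl group, so it vanishes on $S$. Hence
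\begin{equation}\label{eq:weights}
\chi_1|_S=\chi_2|_S=\lambda\quad\mbox{and}\quad\chi_3|_S=-2\lambda
\end{equation}
for some character $\lambda\neq0$ of $S$.

If $G_\alpha$ acts by a twist of $\slt$, then $S$ acts on $T_oX$ by homotheties according to Lemma~\ref{lm:central}. This contradicts \eqref{eq:weights}.

Suppose that $G_\alpha$ acts by a twist of $M$ or $Y(h)$, and let $\nu$ be the natural primitive covariant with values in $\pgl$. As in the proof of Lemma~\ref{lm:central}, the torus $S$ multiplies $\nu$ by a character. The off-diagonal entries of $\nu$ generate the ideal of $X^{T_\alpha}$, so this character is $\lambda$. The restriction of $\tr\nu$ to the line $X^{T_\alpha}$ is a non-zero polynomial, which is multiplied by the same character. Hence $\lambda=j\chi_3|_S$ for some integer $j\geq0$. This again contradicts \eqref{eq:weights}.

So only $V\oplus\KK$ remains. In this module the fixed set of the diagonal torus is fixed by $\SL$. Therefore $o$ is fixed by every $G_\alpha$, and hence by $G$.

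\smallskip\noindent\textbf{Step 3: linear coordinates.} Choose the positive roots to be positively proportional to the $\chi_i-\chi_j$ with $i<j$. Let $N$ be the corresponding maximal unipotent subgroup, and let $\alpha$ be the positive root proportional to $\chi_1-\chi_2$. By Lemma~\ref{lm:central}, there are coordinates $a,b,t$ on $X$, centered at $o$, in which $T\cdot G_\alpha$ acts linearly. We take them to be $T$-eigenvectors, with $t$ invariant under $G_\alpha$ and $a$ invariant under $N\cap G_\alpha$. Let $\fm$ be the ideal of $o$.

Let $f\in\fm$ be a non-zero $N$-invariant $T$-eigenvector. Such a vector exists in every non-zero submodule of $\fm$. Its initial form at $o$ is an $N$-invariant polynomial on $T_oX$. By Step~2, the planes in $T_oX$ on which $dt$ is a non-zero constant are $N$-orbits. So this initial form is a multiple of $(dt)^r$ for some $r\geq1$, and $f$ has the same weight as $t^r$. In particular, $f$ is invariant under $T_\alpha$. It is then invariant under a Borel subgroup of $G_\alpha$, and hence under $G_\alpha$. Thus $f\in\KK[t]$. Since $\chi_3\neq0$, we conclude that $f$ is a constant multiple of $t^r$. As $N$ is connected, it follows that $t$ is $N$-invariant.

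Let $L\subseteq\fm$ be the $G$-module generated by the highest weight vector $t$. For $r\geq2$, the weight of $t^r$ does not occur in $L$. By the previous paragraph, $L\cap\fm^2=0$. The map $L\to\fm/\fm^2$ is also surjective, since the Weyl group permutes the three weights transitively. So it is an isomorphism.

Let $a'\in L$ correspond to the class of $a$. It is invariant under $N\cap G_\alpha$, so it belongs to $\KK[a,t]$. It has the same $T$-weight as $a$, and the weights of $a$ and $t$ are linearly independent. Hence $a'=a$. The $G_\alpha$-translates of $a$ span $\langle a,b\rangle$, and so $L=\langle a,b,t\rangle$. Thus $G$ acts linearly in these coordinates.
\end{proof}

\section{Non-linearizable actions on the affine four-space}\label{sec:four}

In this section we deform the $\SL$-module $V\oplus V^{(1)}$ without changing the underlying variety. We use induction of algebras from $U$ to $\SL$, for which we refer to \cite{Gro97}.

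\subsection{The construction}

Fix a polynomial $c\in\KK[y]$ with $c(0)=0$, and put
$$P(u)=yu^p+c(y)u\,.$$
This polynomial is additive in $u$. Write the elements of $\SL$ as $\left(\begin{smallmatrix}a&a'\\b&b'\end{smallmatrix}\right)$, and let $y,s$ be coordinates on $\AF^2$. We identify $U$ with the additive group, and we let it act on $\SL\times\AF^2$ by
$$u\cdot(a,b,a',b',y,s)=\bigl(a,\ b,\ a'+ua,\ b'+ub,\ y,\ s+P(u)\bigr)\,.$$
This action commutes with the action of $\SL$ by left multiplication on the first factor. So $\SL$ acts on the algebra
$$R_c=\KK[\SL\times\AF^2]^U\,.$$
Besides $a$, $b$ and $y$, this algebra contains the regular functions
$$v=a^p\bigl(s-P(a'/a)\bigr)\quad\mbox{and}\quad w=b^p\bigl(s-P(b'/b)\bigr)\,.$$
Since $b'/b-a'/a=1/(ab)$, they satisfy
\begin{equation}\label{eq:four}
b^pv-a^pw=y+(ab)^{p-1}c(y)\,.
\end{equation}

The change of variables in the next proof is of the kind found in Nagata's automorphism and in \cite{Rus76}.

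\begin{proposition}\label{pr:poly}
The algebra $R_c$ is generated by $a,b,v,w,y$, and it is a polynomial ring in four variables.
\end{proposition}

\begin{proof}
Let $R'$ be the algebra with generators $a,b,v,w,y$ and the single relation \eqref{eq:four}. We first show that $R'$ is a polynomial ring. Put $A=\KK[a,b]$ and $q=(ab)^{p-1}$. Since $2p-2\geq p$, the element $q^2$ is divisible by $a^p$. In the polynomial ring $A[y,w]$, consider
$$f=y+qc(y)+a^pw\quad\mbox{and}\quad e=\frac{y-f+qc(f)}{a^p}\,.$$
The second expression is a polynomial, because $qc(f)\equiv qc(y)$ modulo $a^p$.

We claim that $A[y,w]=A[f,e]$. First, $y=f-qc(f)+a^pe$ belongs to $A[f,e]$. Next,
$$a^pw=f-y-qc(y)=q\bigl(c(f)-c(y)\bigr)-a^pe\,.$$
In $A[f,e]$ the difference $c(f)-c(y)$ is divisible by $f-y$, and $q(f-y)=q^2c(f)-qa^pe$ is divisible by $a^p$. Hence $w\in A[f,e]$, which proves the claim. Relation \eqref{eq:four} reads $f=b^pv$. Therefore $R'=\KK[a,b,v,e]$ is a polynomial ring.

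We now compare $R'$ with $R_c$. On the open set $\{a\neq0\}$, the group $U$ acts by translations on the function $a'/a$. So
$$R_c[a^{-1}]=\KK\bigl[a^{\pm1},b,y,s-P(a'/a)\bigr]=\KK[a^{\pm1},b,y,v]=R'[a^{-1}]\,.$$
In particular, the natural map $R'\to R_c$ is injective. In the same way $R_c[b^{-1}]=R'[b^{-1}]$. Since $a$ and $b$ are distinct variables of $R'$, we obtain $R_c\subseteq R'[a^{-1}]\cap R'[b^{-1}]=R'$.
\end{proof}

\subsection{Stabilizers and parameters}

We write $Z_c$ for the affine space $\spec R_c\simeq\AF^4$ with its $\SL$-action.

\begin{theorem}\label{th:four}
Let $c,c'\in y\KK[y]$ be non-zero.
\begin{enumerate}[$(i)$]
\item The ring of invariants of $Z_c$ is $\KK[y]$. There is a fixed point with tangent representation $V\oplus V^{(1)}$.
\item The action on $Z_c\times\AF^r$, trivial on the second factor, is not linearizable for any $r\geq0$.
\item If $Z_c$ and $Z_{c'}$ are equivariantly isomorphic, then the zero sets of $c$ and $c'$ differ by a homothety of $\KK$.
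\end{enumerate}
\end{theorem}

\begin{proof}
The ring of invariants is $\KK[y,s]^U=\KK[y]$. Since $c(0)=0$, we have $v\equiv a^ps$ and $w\equiv b^ps$ modulo $y$. Moreover, $R_c\cap y\KK[\SL\times\AF^2]=yR_c$. Hence, modulo $yR_c$, the pair $(v,w)$ transforms under $\SL$ in the same way as $(a^p,b^p)$. So the maximal ideal $\fm=(a,b,v,w,y)$ is stable. By \eqref{eq:four} we have $y\in\fm^2$, and therefore $a,b,v,w$ form a basis of $\fm/\fm^2$. This proves $(i)$.

By the proof of Proposition~\ref{pr:poly}, the map $\SL\times\AF^2\to Z_c$ is a $U$-torsor over the open set $\{(a,b)\neq(0,0)\}$. Consider a point of this open set with $y=y_0$. The points of its stabilizer form a group conjugate to
\begin{equation}\label{eq:stab}
\{u\in U\mid y_0u^p+c(y_0)u=0\}\,.
\end{equation}
For $y_0\neq0$, this group has order $p$ if $c(y_0)\neq0$, and it is trivial if $c(y_0)=0$.

A linearizable action is isomorphic to its tangent representation at any fixed point. For $Z_c\times\AF^r$ this would be the module $V\oplus V^{(1)}\oplus\KK^r$. A general vector of this module is fixed by no non-identity point of $\SL$, since two distinct conjugates of $U$ have only the identity in common. On the other hand, a general point of $Z_c\times\AF^r$ is fixed by a group of order $p$. This proves $(ii)$.

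Every fixed point satisfies $a=b=0$, and hence $y=0$ by \eqref{eq:four}. So an equivariant isomorphism $Z_c\to Z_{c'}$ induces a homothety of the quotient line. By \eqref{eq:four}, the fibers over $y_0\neq0$ lie in $\{(a,b)\neq(0,0)\}$. By \eqref{eq:stab}, the non-zero roots of $c$ are exactly those $y_0\neq0$ over which the group $\SL(\KK)$ acts freely. This proves $(iii)$.
\end{proof}

\begin{remark}
Polynomials $c$ with $d$ distinct non-zero roots give $d-1$ independent parameters, and $d$ is arbitrary. In characteristic zero, by contrast, the actions with a one-dimensional quotient and a given tangent representation form a finite-dimensional family \cite{KS92}.
\end{remark}

We can now state the answer to the linearization problem for semisimple groups.

\begin{corollary}\label{cor:main}
Let $\KK$ be algebraically closed of characteristic $p>0$, and let $n\geq2$. All actions of connected semisimple groups on $\AF^n$ are linearizable if and only if $p\neq2$ and $n\leq3$. If $n\geq4$, or if $p=2$ and $n=3$, then there are non-linearizable $\SL$-actions on $\AF^n$ with a fixed point.
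\end{corollary}

\begin{proof}
For $n\geq4$ we use Theorem~\ref{th:four}. For $p=2$ and $n=3$ we take $Y(t^2)$. For $p=2$ and $n=2$, the plane $\{\tr\bar m=1\}\subseteq\pgl$ has no fixed point.

Let $p\neq2$. The case $n=3$ follows from Theorem~\ref{th:reductive}, after dividing the group by the reduced identity component of the kernel. Consider a non-trivial action on $\AF^2$, and extend it trivially to $\AF^2\times\AF^1$. The extended action is linearizable. Hence it is isomorphic to its tangent representation $W\oplus\KK$ at a fixed point, where $\dim W=2$ and the group maps onto $\mathrm{SL}(W)$. The ring of invariants of $W\oplus\KK$ is generated by the coordinate $t$ on the summand $\KK$. The coordinate on the factor $\AF^1$ is an irreducible invariant, so it has degree one in $t$. Its zero set $\AF^2$ is therefore equivariantly isomorphic to $W$.
\end{proof}

\end{document}
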